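# T-duality without symmetry assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalcanti and Gualtieri proved that an invariant, fibrewise nondegenerate 2-form on the fibre product of two principal torus bundles induces an isomorphism of Courant algebroids, which transports invariant geometric structures. We remove the symmetry assumptions: the fibres are arbitrary closed manifolds and no group action is given. If the 2-form relates a single pair of generalized metrics and a single pair of dilatons, then the fibres are flat tori and the Courant isomorphism exists. Moreover, every related structure is invariant and is transported by it. The existence of such a form is also necessary. An explicit non-flat self-dual torus shows that the dilaton cannot be omitted, and an h-principle shows that nondegeneracy alone gives no rigidity.

## 1. Setting and results

### Setting

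Let $M$ and $\tilde M$ be fibre bundles over a connected manifold $B$, with closed connected fibres of dimension $k\ge1$ and vertical bundles $\mathcal V,\tilde{\mathcal V}$. Let $H,\tilde H$ be closed 3-forms on them. Put $Z=M\times_B\tilde M$; pullbacks to $Z$ are suppressed.

The bundle $E=TM\oplus T^*M$ has pairing and bracket
$$\langle u+\xi,v+\eta\rangle=\tfrac12(\xi(v)+\eta(u)),\qquad [u+\xi,v+\eta]=[u,v]+L_u\eta-i_vd\xi+i_ui_vH .$$
This is the derived bracket of $d_H=d+H\wedge$. Define $\tilde E$ likewise.

A **kernel** is a 2-form $F$ on $Z$ such that $dF=H-\tilde H$ and the *mixed part* $F|_{\mathcal V\times\tilde{\mathcal V}}$ is nondegenerate. For $z=(x,\tilde x)\in Z$ and $e=v+\xi\in E_x$, there are unique $\hat e=(v,\tilde v)\in T_zZ$ and $\tilde\xi\in T^*_{\tilde x}\tilde M$ with
$$i_{\hat e}F=\xi-\tilde\xi. \tag{1}$$
Then $\phi_z(e)=\tilde v+\tilde\xi$ defines an isometry $E_x\to\tilde E_{\tilde x}$. Sections, tensors or subbundles of $E$ and $\tilde E$ are **related** by $F$ if $\phi_z$ takes one to the other for every $z$.

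A **dilaton** is a positive density $\nu$ on $M$. Write $\operatorname{div}_\nu e$ for the divergence of the vector part of $e$. Extend this to sections of $E$ over $Z$ by
$$\operatorname{Div}_\nu(fe)=f\operatorname{div}_\nu e+\hat e(f),\qquad f\in C^\infty(Z),\ e\in\Gamma(E).$$
Two dilatons are **related** if $\operatorname{Div}_\nu=\operatorname{Div}_{\tilde\nu}\circ\phi$. Encoding the dilaton by a divergence is due to Garcia-Fernandez [GF].

A kernel is **standard** if $M,\tilde M$ are affine torus bundles and $H,\tilde H,F$ are invariant under the locally defined torus actions. Locally over $B$, this is the definition of T-duality in [CG]. For a standard kernel, invariant generalized metrics are related when they obey the Buscher rules. Invariant dilatons are related when their pushforwards to $B$ agree up to a constant factor, which is Buscher's dilaton shift.

### Previous results

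Building on [BEM], Cavalcanti and Gualtieri [CG, Theorems 3.1 and 4.1] proved that a standard kernel between principal torus bundles gives an isomorphism of the Courant algebroids of invariant sections. It therefore transports invariant Dirac, generalized complex, generalized Kähler and SKT structures.

This has been extended to bundles with monodromy [Ba], transitive Courant algebroids [BH, CD] and non-free torus actions [CW]. There is an analogue for transgressive fibrations using Clifford–Courant algebroids [Ca]. De Fraja, Marotta and Szabo [DMS] formulate T-duality through Courant algebroid relations, and transport structures that satisfy invariance conditions. Poisson–Lie T-duality [KS, SV] assumes instead that $E$ and $\tilde E$ are pulled back from one Courant algebroid. In its known non-abelian examples, one of the two dual groups is noncompact [ABT].

Kernels relating two metrics, with no symmetry assumed and $B$ a point, are the target space dualities of Alvarez [Al] and the space-filling topological defects of Kapustin and Setter [KaS]. Alvarez asked what restrictions they impose on the manifolds, and showed that both must admit flat orthogonal connections. I know of no earlier theorem deriving torus symmetry from such a relation.

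### New results

**Theorem A.** *Suppose a kernel $F$ relates one pair of generalized metrics and one pair of dilatons $\nu,\tilde\nu$. Apply B-field transforms so that the generalized metrics are the graphs of Riemannian metrics $g,\tilde g$. Then:*

1. *All fibres are flat tori. Their translations make $M,\tilde M$ affine torus bundles, and $g,H,\nu,\tilde g,\tilde H,\tilde\nu$ are invariant.*
2. *The torus average $\bar F$ of $F$ is a standard kernel relating the same metrics and dilatons. In particular, it induces an isomorphism of the Courant algebroids of invariant sections.*
3. *All $F$-related sections, generalized metrics, real or complex Dirac structures, and generalized complex, generalized Kähler or SKT structures are invariant, and correspond under this isomorphism.*

Following [SV], call $E$ a *pullback* of a Courant algebroid $\mathcal E\to B$ if it is identified with the pulled-back bundle, compatibly with the pairings, brackets and anchors of pulled-back sections.

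**Theorem B.** *The following are equivalent.*

1. *After B-field transforms, there is a standard kernel.*
2. *$E$ and $\tilde E$ are pullbacks of one Courant algebroid $\mathcal E\to B$, and $T^*_xM\cap T^*_{\tilde x}\tilde M=T^*_bB$ in $\mathcal E_b$ for all $(x,\tilde x)\in Z$ over $b$.*
3. *Some kernel relates a pair of generalized metrics and a pair of dilatons.*

*In case 2, after B-field transforms, $\mathcal E$ is the algebroid of invariant sections, and the identification is induced by a standard kernel.*

The implication $1\Rightarrow2$ is the theorem of [CG, Ba]. Its converse says that an everywhere transverse Poisson–Lie T-duality with compact fibres is abelian.

The last two theorems describe what remains under weaker hypotheses.

**Theorem C.**

1. *If a kernel relates a pair of generalized metrics, then each fibre has $k$ classes in $H^1(\,\cdot\,;\mathbb R)$ with nonzero product. If also $M,\tilde M$ are principal torus bundles with $H,\tilde H$ invariant, then $\bar F$ is a standard kernel. Neither $F$ nor the metrics need be invariant.*
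2. *Some kernel relates a non-flat metric on $T^2$ to itself. Hence Theorem A is false without the dilatons.*

Part 1 excludes $S^7$, non-abelian compact Lie groups and non-toral nilmanifolds as fibres, although all of them are parallelizable.

**Theorem D.** *Let $B$ be closed and $k\ge2$. A kernel exists if and only if $[H]=[\tilde H]$ in $H^3(Z;\mathbb R)$ and $\mathcal V\cong\tilde{\mathcal V}$ over $Z$.*

For example, with zero fluxes there is a kernel between $S^3$ and $T^3$. There is also one between the principal $T^2$-bundles $S^2\times T^2$ and $S^3\times S^1$ over $S^2$, which have different total Betti numbers. So invariance of $F$ must be understood in the submanifold characterization of T-duality in [CG, §6.2].

Theorem A does not assert that $F=\bar F$. I prove that only in the situation of Theorem B(2).

The central idea is that a kernel reverses the direction of rescaling but preserves the generalized Ricci tensor. The Perelman functionals of two dual fibres then have opposite values and related gradients, which forces both gradients to vanish.

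## 2. Preliminaries

The B-field transform $e^\gamma(v+\xi)=v+\xi+i_v\gamma$ changes $H$ to $H+d\gamma$. Transforms on both sides replace $F$ by $F+\gamma-\tilde\gamma$ and $\phi$ by $e^{\tilde\gamma}\phi e^{-\gamma}$. They preserve all relations.

A generalized metric has the form $V_+=\{v+G(\cdot,v)\}$, where $G=g+\gamma$ with $g$ Riemannian and $\gamma$ skew. Put $V_-=V_+^\perp$. After applying $e^\gamma$, the flux is $H+d\gamma$ and $V_\pm$ consists of the elements $v^\pm=v\pm gv$. We put related metrics in this form. Then
$$\phi(v^+)=(Pv)^+,\qquad \phi(u^-)=(Qu)^-$$
for isometries $P,Q:T_xM\to T_{\tilde x}\tilde M$ depending on $z$. Equation (1) becomes
$$i_{(v,Pv)}F=gv-\tilde gPv,\qquad i_{(u,Qu)}F=-gu+\tilde gQu. \tag{2}$$

We regard a bilinear form $h$ on $TM$ as a section of $V_-^*\otimes V_+^*\subset\Lambda^2E$. Thus $h,\tilde h$ are related when
$$\tilde h(Qu,Pv)=h(u,v).$$
The derivatives $\dot G,\dot{\tilde G}$ of related families of generalized metrics are related in this sense. Conversely, every related pair $h,\tilde h$ on compact manifolds arises from such families. Indeed, take the graph of $t$ times the map $V_+\to V_-$, $v^+\mapsto h(\cdot,v)_-$, and likewise for $\tilde h$.

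Finally, let $e_j=v_j+\xi_j$ be sections of $E$, and let $\xi_{12}$ be the 1-form part of $[e_1,e_2]$. For any 2-form $F$ on $Z$ and any lifts $w_j$ of $v_j$, put $\tilde\xi_j=\xi_j-i_{w_j}F$. Cartan's formulas give
$$\xi_{12}-i_{[w_1,w_2]}F=L_{w_1}\tilde\xi_2-i_{w_2}d\tilde\xi_1+i_{w_1}i_{w_2}(H-dF). \tag{3}$$

**In §§3–5, $B$ is a point.** We write $X,\tilde X$ for the two manifolds and assume that $F$ relates $g$ and $\tilde g$. The mixed part of $F$ parallelizes both manifolds, so we may orient them. Put
$$\beta_{\tilde x}=F|_{X\times\{\tilde x\}},\qquad \tilde\beta_x=-F|_{\{x\}\times\tilde X}.$$
Then $d\beta_{\tilde x}=H$ and $d\tilde\beta_x=\tilde H$.

## 3. Topology of the fibres

Define $\tau\rho=\int_Xe^F\wedge\rho$, with the differentials along $X$ written last. Stokes' theorem gives $\tau d_H=d_{\tilde H}\tau$.

For the Clifford action $(v+\xi)\cdot\rho=i_v\rho+\xi\wedge\rho$, equation (1) gives
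$$(i_{\hat e}+\tilde\xi\wedge)(e^F\wedge\rho)=e^F\wedge(e\cdot\rho).$$
Take the component of top degree along $X$ and iterate. For related sections $c,\tilde c$ of the Clifford bundles, integration yields
$$\tau(c\cdot\rho)=\tilde c\cdot\tau\rho. \tag{4}$$

As in [Gu], let $\star=e_1^+\cdots e_k^+$ for an oriented orthonormal frame of $X$. It is related to $\pm\tilde\star$, so $\tau\star=\pm\tilde\star\tau$. Conjugation by $\star$ takes $e^a\wedge$ to $(-1)^{k-1}i_{e_a}$. Hence
$$\star\, d_H\star^{-1}=(-1)^kd_H^*.$$
It follows that $\tau$ also intertwines $d_H^*$ and $d_{\tilde H}^*$. By the Hodge decomposition for $d_H$, **$\tau$ commutes with harmonic projection**.

Fix $x_0,\tilde x_0$ and write $\beta=\beta_{\tilde x_0}$, $\tilde\beta=\tilde\beta_{x_0}$. The form $F_0=F-\beta+\tilde\beta$ is closed and vanishes on both slices through $(x_0,\tilde x_0)$. Its class $m$ therefore lies in $H^1(X)\otimes H^1(\tilde X)$.

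**Proposition 1.** *We have $m^k\ne0$. In particular $b_1(X),b_1(\tilde X)\ge k$.*

*Proof.* Wedging with $e^\beta$ conjugates $d_H$ to $d$, and
$$e^{\tilde\beta}\tau\rho=\int_Xe^{F_0}e^\beta\rho .$$
Choose a $d_H$-harmonic form $\rho$, of the parity of $k$, such that $[e^\beta\rho]$ is the top-degree class of integral 1. Then $[e^{\tilde\beta}\tau\rho]=1$, so $\tau\rho\neq0$. The form $\star\rho$ is also harmonic.

The Mukai pairing $(\cdot,\cdot)$ of [CG, §1] is invariant under $e^{\tilde\beta}$. It satisfies $(\alpha,\tilde\star\alpha)=\pm|\alpha|^2\mathrm{vol}$ on forms of a fixed parity. Thus
$$0\ne\|\tau\rho\|^2=\pm\int_{\tilde X}\big(e^{\tilde\beta}\tau\rho,\ e^{\tilde\beta}\tau\star\rho\big)=\pm\int_{X\times\tilde X}e^m\,[e^\beta\star\rho].$$
Only the term $m^k/k!$ of $e^m$ has degree $k$ along $\tilde X$. ∎

## 4. Flatness of the fibres

In §§4–5 assume also that $F$ relates dilatons $\nu,\tilde\nu$. Rescaling them by constants, we give both total mass 1. Write $\nu=e^{-f}\mathrm{vol}_g$.

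The map $e\mapsto\hat e$ identifies the pullback of $E$ with $TZ$. It gives a splitting $TZ=L_+\oplus L_-$ and an operator $\operatorname{Div}$ on vector fields of $Z$. By hypothesis, $\tilde X$ gives the same splitting and the same operator.

**Lemma 2.** *If $e_1\in\Gamma(V_\pm)$ and $e_2\in\Gamma(V_\mp)$, then $[\hat e_1,\hat e_2]=\widehat{[e_1,e_2]}$.*

*Proof.* Both sides project to $[v_1,v_2]$. By (1), it suffices to show that (3), with $w_j=\hat e_j$, vanishes on every $y\in TX$. Let $\partial_y$ denote differentiation in $x$ with $\tilde x$ fixed. The right side of (3), evaluated on $y$, is
$$\tilde\xi_2(\partial_y\tilde v_1)+(\partial_y\tilde\xi_1)(\tilde v_2)=2\langle\partial_y(\phi e_1),\phi e_2\rangle .$$
As $x$ varies, $\phi e_1$ and $\phi e_2$ remain in fixed orthogonal subspaces of $\tilde E_{\tilde x}$. So this is zero. ∎

We use Ševera and Valach's expression for the generalized Ricci tensor [SV, §3]. For $a\in\Gamma(V_-)$ and $b\in\Gamma(V_+)$,
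$$R(a,b)=\operatorname{div}_\nu[a,b]_+-a(\operatorname{div}_\nu b)-\operatorname{tr}_{V_+}\big(c\mapsto[[c,a]_-,b]_+\big). \tag{5}$$
In our conventions $[u^-,v^+]=(\nabla^+_uv)^+-(\nabla^-_vu)^-$, where $\nabla^\pm=\nabla\mp\frac12g^{-1}H$. So (5), as a bilinear form, is
$$R=\operatorname{Ric}(\nabla^+)+\nabla^+df=\operatorname{Ric}-\tfrac14H^2+\nabla^2f+\tfrac12e^fd^*(e^{-f}H).$$
Here $H^2_{ij}=H_{iab}H_{jab}$, and tensor inner products are full contractions.

Let $S$ be the scalar curvature and put
$$\mathcal F=\int_X\big(S-\tfrac1{12}|H|^2+|df|^2\big)\nu .$$
We use the first variation formula ([Pe] for $H=0$, and [SV, §4] in general). If $\nu$ is fixed and $\dot H=d\dot\gamma$, then
$$\dot{\mathcal F}=-\int_X\langle R,\dot g+\dot\gamma\rangle\,\nu. \tag{6}$$

**Lemma 3.** *$R$ and $\tilde R$ are related.*

*Proof.* Define $R^Z$ on $\Gamma(L_-)\times\Gamma(L_+)$ by (5), using the Lie bracket of $Z$ and $\operatorname{Div}$. The map whose trace is taken is $C^\infty(Z)$-linear in $c$. We check that $R^Z$ is a tensor.

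Replace $a$ by $\chi a$, with $\chi\in C^\infty(Z)$. The first term and the trace each acquire the extra summand $[a,b]_+\chi$, and these cancel.

Replace $b$ by $\chi b$. The first two terms acquire $[a,b]_+\chi-[a,b]\chi=-[a,b]_-\chi$. The trace acquires $[b,a]_-\chi$. These also cancel.

So $R^Z$ can be evaluated on lifts of sections from $X$, where Lemma 2 gives $R^Z=R$. By symmetry, $R^Z=\tilde R$. ∎

**Lemma 4.** *$\mathcal F+\tilde{\mathcal F}=0$.*

*Proof.* The scaling $(g,H)\mapsto(cg,cH)$ at fixed $\nu$ multiplies $\mathcal F$ by $c^{-1}$. Since $H=d\beta_{\tilde x}$, formula (6) gives, for every $\tilde x$ and every $x$ respectively,
$$\mathcal F=\int_X\langle R,g+\beta_{\tilde x}\rangle\nu,\qquad \tilde{\mathcal F}=\int_{\tilde X}\langle\tilde R,\tilde g+\tilde\beta_x\rangle\tilde\nu .$$
Evaluate the first equation of (2) on $(0,Qu)$ and the second on $(v,0)$. This gives
$$(g+\beta_{\tilde x})(u,v)=F\big((v,0),(0,Qu)\big)=-(\tilde g+\tilde\beta_x)(Qu,Pv).$$
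By Lemma 3, the two integrands are therefore opposite at each $(x,\tilde x)$. Integrate their sum against $\nu\otimes\tilde\nu$. ∎

**Proposition 5.** *$X$ and $\tilde X$ are flat tori, $H=\tilde H=0$, and $f,\tilde f$ are constant.*

*Proof.* By Lemma 3 and §2, there are related families of generalized metrics with $\dot G=R$ and $\dot{\tilde G}=\tilde R$. The relation between dilatons does not involve the metrics, so Lemma 4 holds along these families. Differentiating it with (6) gives
$$\int_X|R|^2\nu+\int_{\tilde X}|\tilde R|^2\tilde\nu=0 .$$
Hence $R=0$. Integration by parts gives $0=\int\langle R,\beta\rangle\nu=\frac16\int|H|^2\nu$, so $H=0$.

Now $\operatorname{Ric}+\nabla^2f=0$. Its trace gives $S+\Delta f=0$, and the contracted Bianchi identity shows that $S+|df|^2$ is a constant $c$. Thus $\Delta e^{-f}=ce^{-f}$. Integrating gives $c=0$, so $f$ is constant and $\operatorname{Ric}=0$.

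Since $b_1(X)\ge k$, Bochner's theorem shows that $X$ is a flat torus. The same argument applies to $\tilde X$. ∎

## 5. Related tensors are constant

A bar now denotes averaging, which on forms is harmonic projection. The form $F$ is closed, and the mixed part of $\bar F$ represents $m$. By Proposition 1, $\bar F$ is a kernel. Write $\bar\phi,\bar\tau$ for the maps it defines.

**Lemma 6.** *The averages of $F$-related sections of the Clifford bundles are $\bar F$-related. In particular, $\bar F$ relates $g$ and $\tilde g$.*

*Proof.* If $\rho$ is constant, then $\tau\rho$ is harmonic and cohomologous to $\bar\tau\rho$. So $\tau\rho=\bar\tau\rho$. Averaging (4) gives
$$\bar\tau(\bar c\cdot\rho)=\bar{\tilde c}\cdot\bar\tau\rho .$$
The left side also equals $\bar\phi(\bar c)\cdot\bar\tau\rho$. On constant forms, $\bar\tau$ is a nonzero map between irreducible, faithful Clifford modules. Hence $\bar\phi(\bar c)=\bar{\tilde c}$. Taking $c=\star$ shows that $\bar\phi V_+=\tilde V_+$. ∎

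Let $P_0,Q_0$ be the isometries associated with $\bar F$. By (1), $\bar\phi$ takes no nonzero covector to a covector. Applying this to $v^+-v^-$ shows that **$P_0-Q_0$ is invertible**.

**Proposition 7.** *$F$-related sections of $E$ or $\Lambda^2E$ are constant and $\bar F$-related.*

*Proof.* By Lemma 6, only constancy needs proof. Use constant orthonormal frames, so that $P,Q:Z\to O(k)$, and sum over repeated indices. Put
$$D_a=(e_a,Pe_a),\qquad D'_b=(e_b,Qe_b).$$
The corresponding frames lifted from $\tilde X$ are $\tilde D_c=P_{ca}D_a$ and $\tilde D'_d=Q_{db}D'_b$. Lemma 2 gives $[D_a,D'_b]=0$ and $[\tilde D_c,\tilde D'_d]=0$. Expanding the second equation yields
$$D'_bP=0,\qquad D_aQ=0. \tag{7}$$

Let $A_a=P^{-1}D_aP$, a skew matrix with entries $A_{a,bc}$. Then
$$A_{a,ab}=0,\qquad A_{a,bc}+A_{b,ca}+A_{c,ab}=0. \tag{8}$$
The first identity follows from $0=\operatorname{Div}\tilde D_c=D_aP_{ca}$. For the second, (2) gives $F(D_a,D_b)=0$ and $F(D_c,[D_a,D_b])=A_{a,bc}+A_{b,ca}$. Now use $dF(D_a,D_b,D_c)=0$.

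We treat the summands of $E$ and $\Lambda^2E$ separately.

*Sections of $V_+$ or $\Lambda^2V_+$.* Let $\tilde s(\tilde x)=P\cdot s(x)$. By (7), $\partial_d\tilde s=Q_{db}P\cdot\partial_bs$. Define skew matrices $J_b$ on $X$ by
$$J_{b,ij}C_{ij}=\langle C\cdot s,\partial_bs\rangle\qquad\text{for all }C\in\mathfrak{so}(k),$$
and define $\tilde J_d$ likewise. Then $\tilde J_d=Q_{db}PJ_bP^{-1}$. We claim that the bilinear form
$$\Theta_{ba}=\langle\partial_bs,\partial_as\rangle-2\,\partial_iJ_{b,ia}$$
is related to its counterpart $\tilde\Theta$.

Fix a point of $Z$ and choose the frame of $\tilde X$ so that $P=1$ there. Differentiate along the $D_a$, using (7). At that point,
$$\tilde\Theta_{da}=Q_{db}\big(\Theta_{ba}+J_{b,ij}A_{a,ij}-2[A_i,J_b]_{ia}\big).$$
By (8) and skewness of $J_b$, the last two terms sum to
$$J_{b,ij}(A_{a,ij}+2A_{i,ja})=J_{b,ij}(A_{a,ij}+A_{i,ja}+A_{j,ai})=0 .$$
This proves the claim.

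The average $q$ of $\Theta$ is the average of $\langle\partial_bs,\partial_as\rangle$. So $q$ and $\tilde q$ are symmetric and positive semidefinite. Lemma 6 gives $\tilde q=Q_0qP_0^T$. Hence $\tilde q^2=\tilde q^T\tilde q=P_0q^2P_0^T$, and taking nonnegative square roots gives $\tilde q=P_0qP_0^T$. Thus $(P_0-Q_0)q=0$. So $q=\tilde q=0$, and $s,\tilde s$ are constant.

*Sections of $V_-$ or $\Lambda^2V_-$.* Replace $F$ by $-F$, which exchanges $P$ and $Q$.

*Sections of $V_-\otimes V_+$.* Let $\tilde h=QhP^T$. Apply $\operatorname{Div}$ to the identity $\tilde h_{dc}\tilde D'_d=P_{ca}h_{ba}D'_b$. By (7),
$$\partial_d\tilde h_{dc}=P_{ca}\,\partial_bh_{ba}.$$
By the first case, $\partial_bh_{ba}$ is constant. Its mean is zero, so it vanishes. Likewise $\partial_ah_{ba}=0$.

Write $h=\dot g+\dot\gamma$ as the derivative of one of two related families of generalized metrics. We have just shown that $\dot g$ and $\dot\gamma$ are divergence-free. By Proposition 5, each $g_t$ is flat, $d\gamma_t=0$, and $\mathrm{vol}_{g_t}/\nu$ is constant on $X$.

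Thus $\dot\gamma$ is closed and coclosed, hence constant. Also $\operatorname{tr}\dot g$ is constant, so the linearization of $\operatorname{Ric}(g_t)=0$ reduces to $\Delta\dot g=0$. Hence $h$ is constant, and by symmetry so is $\tilde h$. ∎

## 6. Proof of Theorem A

Now let $B$ be arbitrary.

**Reduction to the fibres.** By (1), $\phi$ fixes covectors pulled back from $B$. It also intertwines the involution $\mathcal G(v+\xi)=g^{-1}\xi+gv$ with $\tilde{\mathcal G}$. It therefore takes a vector orthogonal to the fibres to the vector orthogonal to the fibres with the same projection to $B$.

So the horizontal lifts $Y,\tilde Y$ of a vector field on $B$ are related, and
$$i_{(Y,\tilde Y)}F=0. \tag{9}$$
In the decomposition $E=(TB\oplus T^*B)\oplus(\mathcal V\oplus\mathcal V^*)$, we have $\phi=\mathrm{id}\oplus\phi^v$. Here $\phi^v$ is defined by the restriction of $F$ to each pair of fibres.

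This restricted kernel relates the fibre metrics. It also relates the fibre densities $\nu/\nu_B$ and $\tilde\nu/\nu_B$, for any positive density $\nu_B$ on $B$, because divergences of vertical fields are computed fibrewise. By Proposition 5, the fibres are flat tori, on which $H,\tilde H$ vanish and these densities are constant.

Call a tensor *fibrewise constant* if its components are constant along each fibre, in frames made of horizontal lifts and parallel fields of that fibre. Related functions are constant on fibres. Together with Proposition 7, this gives:

> $(*)$ Related sections of $E$ or $\Lambda^2E$ are fibrewise constant and correspond under $\mathrm{id}\oplus\bar\phi^v$.

The metric $g$ is also fibrewise constant, since $g(Y,Y')=\tilde g(\tilde Y,\tilde Y')$ for horizontal lifts.

**Part 1.** Let $\psi_t,\tilde\psi_t$ be the flows of the horizontal lifts $Y,\tilde Y$ of a compactly supported field on $B$. By (9), $L_{(Y,\tilde Y)}F=i_YH-i_{\tilde Y}\tilde H$. Hence
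$$(\psi_t,\tilde\psi_t)^*F=F+\gamma_t-\tilde\gamma_t,\qquad \gamma_t=\int_0^t\psi_s^*(i_YH)\,ds,$$
with $\tilde\gamma_t$ defined likewise. The left side relates $\psi_t^*g$ and $\tilde\psi_t^*\tilde g$. So $F$ relates the generalized metrics $\psi_t^*g+\gamma_t$ and $\tilde\psi_t^*\tilde g+\tilde\gamma_t$. Differentiating at $t=0$ and using $(*)$, we find that $L_Yg$ and $i_YH$ are fibrewise constant.

On a fibre $X$, the metrics $g_t=(\psi_t^*g)|_X$ therefore have $g_t$-parallel derivative. Their Levi-Civita connection is thus independent of $t$, so horizontal transport between fibres is affine. Transport along rays in coordinate balls of $B$ gives local trivializations with affine transition maps.

In such a trivialization, transport along a path is an affine map of a torus, connected to the identity through affine maps. It is therefore a translation. Hence horizontal lifts are invariant, and "fibrewise constant" means "invariant".

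This proves invariance of $g$ and $\nu$. It also proves invariance of $H$, since $H|_X=0$ and every $i_YH$ is invariant. The same holds on $\tilde M$.

**Part 2.** The average $\bar F$ is independent of the affine trivializations. It satisfies $d\bar F=H-\tilde H$ and (9), and it restricts on fibres to the kernel of §5. So it is a standard kernel, with associated map $\mathrm{id}\oplus\bar\phi^v$. It relates the metrics by Lemma 6.

The dilaton relation can be checked on a frame of invariant sections. Those with vertical vector part have zero divergence on both sides. For horizontal lifts, $\operatorname{div}_\nu Y=\operatorname{div}_{\tilde\nu}\tilde Y$ by hypothesis.

The Courant isomorphism now follows from [CG, Theorem 3.1], applied locally over $B$.

**Part 3.** Given $\mathcal G$, each listed structure is naturally encoded by sections of $E$ or $\Lambda^2E\cong\mathfrak{so}(E)$, possibly complexified:

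- A generalized metric is the graph of a map $V_+\to V_-$.
- A Dirac structure $L$ is encoded by the skew endomorphism equal to $1$ on $L$ and $-1$ on the complex conjugate of $\mathcal GL$.
- A generalized complex or Kähler structure consists of one or two skew endomorphisms.
- An SKT structure is a generalized metric with a skew endomorphism of its negative subbundle.

Apply $(*)$ to real and imaginary parts. ∎

## 7. Proof of Theorem B

The implication $3\Rightarrow1$ is Theorem A. For $1\Rightarrow2$, take the algebroid of invariant sections and use [CG, Theorem 3.1]. The intersection condition follows from (1) with $\hat e=0$.

Assume 2. Over $z\in Z$, an element $e\in\mathcal E_b$ has images $v+\xi\in E_x$ and $\tilde v+\tilde\xi\in\tilde E_{\tilde x}$. The map $e\mapsto\hat e=(v,\tilde v)$ has null space $T_b^*B$. Counting dimensions, it is onto $T_zZ$. Define
$$F(\hat e_1,\hat e_2)=\xi_1(v_2)-\tilde\xi_1(\tilde v_2).$$
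The right side is skew because the pairings agree, and it depends on $e_2$ only through $\hat e_2$. So $F$ is a well-defined 2-form satisfying (1). The brackets agree, so (3) gives $dF=H-\tilde H$.

Suppose $\hat e=(v,0)$ and $i_{\hat e}F$ vanishes on $\tilde{\mathcal V}$. Then $\tilde\xi\in T^*B$, so $e\in T^*B$ and $v=0$. Thus $F$ is a kernel.

Any generalized metric on $\mathcal E$ pulls back to related metrics. It remains to construct dilatons. For $e\in\Gamma(\mathcal E)$, the field $\hat e$ projects to both $M$ and $\tilde M$, and
$$L_{\hat e}F=(d\xi+i_vH)-(d\tilde\xi+i_{\tilde v}\tilde H)$$
has zero mixed part. So the flow of $\hat e$ preserves the mixed part of $F$. It also preserves the absolute value of its determinant, which is a positive density on the fibres of $Z\to B$.

Integrate this density over either factor and multiply by $\nu_B$. We obtain dilatons for which $\operatorname{div}_\nu e$ and $\operatorname{div}_{\tilde\nu}e$ both equal the $\nu_B$-divergence of the anchor of $e$. Sections of $\mathcal E$ span $E$, so these dilatons are related. This proves 3.

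Finally, Theorem A(3) shows that sections of $\mathcal E$ are invariant and $\bar F$-related. Since they span, they give all invariant sections, and $\phi=\bar\phi$. By (1), $F=\bar F$. ∎

## 8. Proof of Theorem C

**Part 1.** The restriction of related metrics to the fibres in §6 does not use dilatons. Neither does Proposition 1, so the first assertion follows.

For principal torus bundles with invariant fluxes, $d\bar F=H-\tilde H$. On each pair of fibres, the mixed part of $\bar F$ is the constant representative of $m$; neither is changed by B-field transforms. Since $m^k\neq0$, it is nondegenerate.

**Part 2.** Take $X=\tilde X=(\mathbb R/2\pi\mathbb Z)^2$, zero fluxes, and $0<\epsilon<1$. Put
$$\Omega(x)=\frac{\sqrt{1-\epsilon^2}}{1-\epsilon^2\sin^2x},\qquad g=\Omega\,(dx^2+dy^2),\qquad \tilde g=\tilde\Omega\,(d\tilde x^2+d\tilde y^2),$$
where $\tilde\Omega=\Omega(\tilde x)$. This is a periodic version of the sausage metric [FOZ]. It is not flat, since $\log\Omega$ is not harmonic. Define
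$$W=\sqrt{1-\epsilon^2\sin^2x\,\sin^2\tilde x},\qquad \sigma=\frac{\epsilon\sin x\sin\tilde x}{W},\qquad \lambda=-\frac{\epsilon\cos x\cos\tilde x}{\sqrt{1-\epsilon^2}\;W},$$
$$F=dx\wedge d\tilde x+dy\wedge d\tilde y+(\lambda\Omega\,dx+\sigma\,d\tilde x)\wedge dy+(\sigma\,dx+\lambda\tilde\Omega\,d\tilde x)\wedge d\tilde y .$$

Differentiation gives
$$\Omega\,\partial_{\tilde x}\lambda=\partial_x\sigma=\epsilon\cos x\sin\tilde x/W^3,$$
and symmetrically $\tilde\Omega\,\partial_x\lambda=\partial_{\tilde x}\sigma$. So $F$ is closed. Its mixed part has determinant $1+\sigma^2$, so $F$ is a kernel.

The identity
$$(1-\epsilon^2)W^2+\epsilon^2\cos^2x\cos^2\tilde x=(1-\epsilon^2\sin^2x)(1-\epsilon^2\sin^2\tilde x)$$
gives
$$1+\sigma^2=W^{-2}=\Omega\tilde\Omega(1+\lambda^2). \tag{10}$$
Write tangent vectors as complex numbers. The equation $i_{(v,\tilde v)}F=\pm(gv-\tilde g\tilde v)$ becomes
$$(1-i\sigma)\tilde v=(i\lambda\mp1)\Omega v,\qquad (1+i\sigma)v=-(i\lambda\pm1)\tilde\Omega\tilde v .$$
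By (10), these two equations are equivalent. So for either sign there is a solution $\tilde v$ for every $v$. This is (2), and $F$ relates $g$ and $\tilde g$. ∎

## 9. Proof of Theorem D

Necessity is immediate. For sufficiency we use explicit corrugations, in the manner of convex integration [Gr].

Call a section of $\mathcal V^*\otimes\tilde{\mathcal V}^*$ over $Z$ a *mixed tensor*, and write $\omega^{\rm mix}$ for the mixed part of a 2-form. By hypothesis there is a nondegenerate mixed tensor. Use it to trivialize the determinant line, so that the determinant of any mixed tensor is a function. Let
$$\mathcal S=\{A:\ \det(A+(d\alpha)^{\rm mix})>0\text{ for some }\alpha\in\Omega^1(Z)\}.$$
This set is nonempty. We show that it contains every mixed tensor. Applied to the mixed part of a primitive of $H-\tilde H$, this proves the theorem.

By a partition of unity, every mixed tensor is a finite sum of terms $dy\otimes b$. Here $y\in C^\infty(M)$, and $b$ is a section of $\tilde{\mathcal V}^*$ over $Z$ supported where $dy|_{\mathcal V}\ne0$. It therefore suffices to show that $A=A'+dy\otimes b$ lies in $\mathcal S$ whenever $\det A'>0$.

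Below, null spaces of differentials are taken in the vertical bundles. On $\operatorname{supp}b$, the restriction of $A$ to $\ker dy\times\tilde{\mathcal V}$ equals that of $A'$, so it has rank $k-1$. We can thus cover $\operatorname{supp}b$ by finitely many balls $U_j$, with functions $\tilde y_j\in C^\infty(\tilde M)$, such that on $\overline{U_j}$ both vertical differentials are nonzero and
$$A\text{ is nondegenerate on }\ker dy\times\ker d\tilde y_j. \tag{11}$$
Choose $\chi_j$ compactly supported in $U_j$ with $\det A+\sum_j\chi_j^2>0$ on $Z$.

Fix $j$ and drop it from the notation. By (11), there are vertical coframes over $U$, with $\theta^1=dy$ and $\tilde\theta^1=d\tilde y$, in which $A=\operatorname{diag}(a,1,\dots,1)$. In these coframes, $\det$ is the matrix determinant divided by a nowhere-zero function $w$. Extend $\theta^2$ and $\tilde\theta^2$ to 1-forms on $U$, each vanishing on the other vertical bundle. This step uses $k\ge2$.

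Put $u=y+\tilde y$ and, for constants $\delta,N>0$,
$$\alpha=\frac{\sin Nu}{N}\,\chi\Big(\delta\,\theta^2+\frac{2w}{\delta}\,\tilde\theta^2\Big)-\frac{\sin2Nu}{2N}\,\chi^2w\,d\tilde y .$$
Fix $\delta$. Up to a uniform error $O(1/N)$, adding $(d\alpha)^{\rm mix}$ changes only the upper left $2\times2$ block of $A$. That block becomes
$$\begin{pmatrix}a-w\chi^2\cos2Nu&2\delta^{-1}w\chi\cos Nu\\-\delta\chi\cos Nu&1\end{pmatrix},$$
whose determinant is $a+w\chi^2$.

Take $\delta$ small and then $N$ large. The new determinant is as close as we wish to $\det A+\chi^2$. The restriction to $\ker dy\times\tilde{\mathcal V}$, which consists of rows $2,\dots,k$, changes as little as we wish. So (11) persists for the remaining indices.

Perform this step for each $j$ in turn. The final determinant is arbitrarily close to $\det A+\sum_j\chi_j^2$, and hence positive by compactness of $Z$. ∎
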